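\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\rhobar}{\overline{\rho}}

\title{Modularity of projective representations over totally real fields via the quintic del Pezzo surface}
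\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, Khare and Thorne proved cases of Serre's conjecture for projective Galois representations over totally real fields. Their treatment of $\PGL_2(\F_5)$ rests on automorphy lifting theorems over CM fields. We prove their theorem without automorphy lifting over CM fields, by showing that a certain symmetric Hilbert modular surface is a quintic del Pezzo surface. The argument also removes their parity hypothesis for $\PGL_2(\F_5)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a totally real number field, let $k$ be a finite field of characteristic $p$, and let
\[ \sigma : G_K \to \PGL_2(k) \]
be a continuous homomorphism. Call $\sigma$ totally odd if $p = 2$ or if no complex conjugation lies in its kernel. Following \cite{AKT21}, call $\sigma$ \emph{of $S$-type} if it is totally odd and absolutely irreducible.

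Serre's conjecture \cite{Ser87}, as extended to totally real fields \cite{BDJ}, predicts that such a $\sigma$ comes from a Hilbert modular form. Over $\Q$ this was proved by Khare and Wintenberger \cite{KW}. Over a general $K$, the methods of \cite{Tun, SBT, Man, Ell} prove it when $|k| \in \{2,3,4,5,7,9\}$ and $\sigma$ lifts to $\GL_2(k)$; see \cite[Theorem 1.1]{AKT21}. Such a lift need not exist, and Allen, Khare and Thorne studied what can be said without it.

Let $\Delta : \PGL_2(k) \to k^\times/(k^\times)^2$ be the determinant modulo squares. A quadratic character of $G_K$ is totally even if it kills every complex conjugation, and totally odd if it kills none.

\begin{theorem}\label{thm_main}
Let $K$ be a totally real number field. A representation $\sigma : G_K \to \PGL_2(k)$ of $S$-type is automorphic in each of the following cases:
\begin{enumerate}
\item $|k| \in \{2,3,4\}$.
\item $|k| = 5$ and $[K(\zeta_5):K] = 4$.
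\item $|k| = 7$ and $\Delta \circ \sigma$ is totally odd.
\item $|k| = 9$ and $\Delta \circ \sigma$ is totally even.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{AKT21}, except that in case 2 that theorem also requires $\Delta \circ \sigma$ to be totally even or totally odd. Our purpose is to give a simpler proof.

The difficult case is $k = \F_5$ with $\Delta(\sigma(c)) \neq 1$ for a complex conjugation $c$, because $\sigma$ then lifts to $\GL_2(\F_5)$ over no totally real field. In \cite{AKT21}, $\sigma$ is realised on an elliptic curve over a CM field. The proof then needs the $2$-adic and odd automorphy lifting theorems and the $2$--$3$ switch of \cite{AKT23}, and through them \cite{HLTT} and \cite{ACC}. Much more is now known about elliptic curves over CM fields (see for example \cite{CN, OAI}), but we know of no earlier proof of this case that avoids automorphy lifting over such fields.

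We use instead an abelian surface $A$ with real multiplication by $\Q(\sqrt5)$ which is \emph{isogenous} to its Galois conjugates. It gives a two-dimensional compatible system over a totally real field, even if $A$ itself has no real model. The isogenies have determinant $1$ or $2$. Since $2$ is not a square in $\F_5$, complex conjugation can act on $\bbP(A[\sqrt5])$ by either kind of involution. Since $2$ is a square in $\F_9$, the action on $\bbP(A[3])$ falls under case 4, where Ellenberg's method applies. It remains to find $A$ with $\bbP(A[\sqrt5]) \cong \sigma$. A Riemann--Hurwitz count, starting from a theorem of Hirzebruch, shows that the moduli space of such $A$ is birationally a double cover of a quintic del Pezzo surface. A quintic del Pezzo surface is rational over its ground field, so $A$ can be found after a totally real quadratic extension of $K$.

\begin{remark}
Our automorphic inputs are the four statements of Theorem \ref{thm_inputs}, all of which \cite{AKT21} already uses for the easier cases. The theory over CM fields is replaced by the two classical results on surfaces in Theorem \ref{thm_surfaces}. We never arrange ordinarity, genericity or any other condition at a finite place, and we never have to kill an obstruction to lifting $\sigma$ to $\GL_2(k)$. On the other hand, our proof of the difficult case depends on the Langlands--Tunnell theorem, while that of \cite{AKT21} does not when the image is non-solvable. Both proofs of the full theorem use it.
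\end{remark}

In \S\ref{sec_lifting} we state the automorphic inputs and prove one criterion for switching primes. In \S\ref{sec_classical} we apply it to the known geometric constructions, which gives cases 1, 3 and 4. The new construction, and the proof of case 2, are in \S\ref{sec_mod_5}.

\subsection*{Acknowledgments}

Switching primes is due to Wiles \cite{Wil}, and its combination with solvable descent to Taylor \cite{Tay} and Khare \cite{Kha}. Lemma \ref{lem_system} is Ribet's construction for $\Q$-curves \cite{Rib}. The geometric ideas in \S\ref{sec_classical} belong to Shepherd-Barron--Taylor \cite{SBT}, Manoharmayum \cite{Man} and Ellenberg \cite{Ell}. An icosahedral map of degree $5$ from the quintic del Pezzo surface to the plane is studied by Dolgachev, Farb and Looijenga \cite{DFL}; it suggested Lemma \ref{lem_del_pezzo}, although we do not use their results.

\subsection{Notation}

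We write $G_K$ for the absolute Galois group of $K$ and $c_v$ for a complex conjugation at a real place $v$. Representations are continuous, $\rhobar$ is the semisimplified reduction of a $p$-adic representation $\rho$, and $\Proj$ is the map $\GL_2 \to \PGL_2$. A two-dimensional representation and its dual have conjugate projectivisations. A finite extension is called solvable if its Galois closure has solvable group; this includes all extensions of degree at most $4$. The upper half plane is $\frH$.

Let $p$ be odd. We write $\omega_k : G_K \to k^\times/(k^\times)^2$ for the class of the mod $p$ cyclotomic character. It is totally odd for $k = \F_7$ and trivial for $k = \F_9$. The involutions in $\PGL_2(k)$ are the elements of trace $0$. They form two conjugacy classes, distinguished by $\Delta$.

\section{Lifting representations}\label{sec_lifting}

\subsection{Automorphy of linear and projective representations}

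Let $K$ be totally real. A representation $\rho : G_K \to \GL_2(\overline{\Q}_p)$ is \emph{automorphic} if it is the representation $r_\iota(\pi)$ attached to an isomorphism $\iota : \overline{\Q}_p \to \C$ and a cuspidal, regular algebraic automorphic representation $\pi$ of $\GL_2(\mathbb{A}_K)$ of weight $0$ (classically, parallel weight $2$). A projective representation $\sigma$ is \emph{automorphic} if it is conjugate over $\overline{\F}_p$ to $\Proj(\rhobar)$ for an automorphic $\rho$. These are the definitions of \cite{AKT21}. Since $\iota$ may vary, the choice of embedding $k \to \overline{\F}_p$ does not matter.

We say that $\rho$ has \emph{weight $0$} if it is unramified almost everywhere and de Rham above $p$, with Hodge--Tate weights $\{0,1\}$ at every embedding. (The cyclotomic character has Hodge--Tate weight $-1$.) We shall need the following condition on $\sigma$:
\begin{equation}\label{eq_star}
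\text{if $p = 5$ and $\sigma(G_K) \cong \PGL_2(\F_5)$, then $[K(\zeta_5):K] = 4$.}
\end{equation}

\begin{theorem}\label{thm_inputs}
Let $K$ be totally real, let $\sigma : G_K \to \PGL_2(k)$ be of $S$-type, and let $\rho : G_K \to \GL_2(\overline{\Q}_p)$ be a representation.
\begin{enumerate}
\item If $\sigma$ has solvable image, then it is automorphic.
\item If $L/K$ is a totally real solvable Galois extension and $\rho|_{G_L}$ is irreducible, then $\rho$ is automorphic if and only if $\rho|_{G_L}$ is.
\item If $p > 2$, $\rho$ has weight $0$, $\rhobar|_{G_{K(\zeta_p)}}$ is irreducible and $\Proj(\rhobar)$ is automorphic, then $\rho$ is automorphic.
\item If $p > 2$, $\sigma|_{G_{K(\zeta_p)}}$ is absolutely irreducible and \eqref{eq_star} holds, then $\sigma$ is conjugate to $\Proj(\rhobar_0)$ for some $\rho_0$ of weight $0$.
\end{enumerate}
\end{theorem}
\begin{proof}[References]
Part 1 follows from automorphic induction and the Langlands--Tunnell theorem \cite{Lan, Tun}, with the usual congruence between weights $1$ and $2$; see \cite[\S5]{Ser87}, \cite[Ch.~5]{Wil}, and \cite{All} for $p = 2$. Part 2 is cyclic base change and descent \cite{Lan}. Part 3 is \cite[Theorem 1.1]{KT}, which builds on \cite{Kis}. (Twisting by a Teichm\"uller character shows that $\rhobar$ is automorphic when $\Proj(\rhobar)$ is.) For part 4, lift $\sigma$ to $\GL_2(\overline{\F}_p)$ by Tate's theorem $H^2(G_K, \Q/\Z) = 0$ \cite[\S6.5]{Ser77} and apply \cite[Theorem 7.6.1 and \S7.8]{Sno}, whose hypothesis (A2) is \eqref{eq_star}. See also \cite[Theorem 4.2.1]{EGPZ}.
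\end{proof}

\begin{corollary}\label{cor_descent}
Let $p > 2$ and let $\sigma$ be of $S$-type, with non-solvable image, and satisfy \eqref{eq_star}. If $\sigma|_{G_L}$ is automorphic for a totally real solvable extension $L/K$, then $\sigma$ is automorphic.
\end{corollary}
\begin{proof}
Over every solvable extension the image of $\sigma$ stays non-solvable, hence absolutely irreducible. Take $\rho_0$ as in part 4. By part 3 it is automorphic over $L$. By part 2 it is automorphic over the Galois closure of $L/K$, and then over $K$.
\end{proof}

\subsection{Twisted moduli varieties}\label{subsec_moduli}

Let $F$ be $\Q$ or $\Q(\sqrt5)$, with ring of integers $\cO$ and degree $d$. We consider abelian varieties $A$ of dimension $d$ with an action of $\cO$, in characteristic $0$; see \cite[Ch.~IX, X]{vdG} for their moduli. Maps and polarisations are $\cO$-linear unless we say otherwise. The narrow class number of $F$ is $1$. Hence, over an algebraically closed field, $A$ has a principal polarisation, unique up to the square of a unit, and over $\C$ it is isomorphic to $A_z = \C^d/(\cO z + \cO)$ for some $z \in \frH^d$.

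Let $\frp \mid p$ be an odd prime of $\cO$ with residue field $k$. A \emph{$\frp$-frame} on $A$ is an isomorphism $\alpha : k^2 \to A[\frp]$, taken up to scalars. The pairs $(A, \alpha)$ have a coarse moduli variety $X(\frp)$ over $\Q$, on which $\PGL_2(k)$ acts on the right. It has two geometric components, each a copy of $\Gamma(\frp) \backslash \frH^d$. They are distinguished by the Weil pairing of the frame, modulo squares. So $\PGL_2(k)$ permutes them through $\Delta$, and $G_\Q$ through $\omega_k$.

Now take $F = \Q(\sqrt5)$, in which $2$ and $3$ are inert. Let $Y$ be the coarse moduli variety of triples $(A, C, \alpha)$, where $C \subset A[2]$ is an $\F_4$-line and $\alpha$ is a $\sqrt5$-frame. It too has two geometric components. It has the Atkin--Lehner involution
\[ w(A, C, \alpha) = (A/C,\ A[2]/C,\ \alpha \bmod C), \]
which commutes with $\PGL_2(\F_5)$. The isogeny $A \to A/C$ pulls a principal polarisation back to twice a principal polarisation. As $2$ is not a square in $\F_5$, $w$ exchanges the two components. Thus $Z = Y/w$ is a geometrically irreducible surface over $\Q$ with an action of $\PGL_2(\F_5)$, and
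\begin{equation}\label{eq_Z}
Z(\C) = \bigl(\Gamma(\sqrt5) \cap \Gamma_0(2)\bigr) \backslash \frH^2 .
\end{equation}
Here $z$ corresponds to $A_z$ with $C = \frac12\cO/\cO$ and the frame $(z/\sqrt5, 1/\sqrt5)$.

We use four varieties $M$, each with an auxiliary prime $\frq \mid q$ of residue field $k'$:
\[
\begin{array}{c|c|cc|cc}
M & F & \frp & k & \frq & k' \\ \hline
X(5) & \Q & 5 & \F_5 & 3 & \F_3 \\
X(7) & \Q & 7 & \F_7 & 3 & \F_3 \\
X(3) & \Q(\sqrt5) & 3 & \F_9 & \sqrt5 & \F_5 \\
Z & \Q(\sqrt5) & \sqrt5 & \F_5 & 3 & \F_9
\end{array}
\]
Let $M' \to M$ be the cover obtained by adding a $\frq$-frame to the data.

In the first three rows, an \emph{admissible isogeny} means an isomorphism. In the last row it means an isogeny $A_1 \to A_2$ which identifies $(A_2, C_2)$ with either $(A_1, C_1)$ or $(A_1/C_1, A_1[2]/C_1)$. Two objects give the same geometric point of $M$ exactly when an admissible isogeny matches their frames. Up to scalars in $F^\times$, admissible isogenies are closed under composition and inversion. Only finitely many points of $M$ have a non-scalar admissible self-isogeny: they lie over the elliptic points of $\SL_2(\cO)$, or of the Atkin--Lehner extension of $\Gamma_0(2)$. Let $M^\circ$ be their complement. Over $M^\circ$, two admissible isogenies with the same source and target differ by a scalar, and $M' \to M$ is a $\PGL_2(k')$-torsor.

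Given $\sigma : G_K \to \PGL_2(k)$, let $M_\sigma$ be the twist of $M_K$ on whose geometric points $g \in G_K$ acts by $x \mapsto {}^g x \cdot \sigma(g)^{-1}$. Define $M^\circ_\sigma$ and $M'_\sigma$ in the same way. If $\Delta \circ \sigma = \omega_k$, both components of $X(\frp)_\sigma$ are defined over $K$. The surface $Z_\sigma$ is geometrically irreducible for every $\sigma$.

\subsection{Lifting to compatible systems}

Fix a row of the table and a representation $\sigma : G_K \to \PGL_2(k)$ of $S$-type.

\begin{lemma}\label{lem_system}
Let $L/K$ be a totally real finite extension with $\sigma|_{G_L}$ absolutely irreducible. Let $x \in M^\circ_\sigma(L)$, and let $\sigma_x : G_L \to \PGL_2(k')$ describe the fibre of $M'_\sigma$ over $x$.
\begin{enumerate}
\item $\sigma_x$ is totally odd and $\Delta \circ \sigma_x = \omega_{k'}$.
\item If $\sigma_x$ is automorphic and $\sigma_x(G_{L(\zeta_q)}) \supset \PSL_2(k')$, then $\sigma|_{G_L}$ is automorphic.
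\end{enumerate}
\end{lemma}
\begin{proof}
Let $A/\overline{L}$ and $\alpha$ be the abelian variety and frame underlying $x$. As $x$ is rational, there are admissible isogenies $\mu_g : {}^g A \to A$, for $g \in G_L$, such that the $\cO$-linear maps $\theta_g = \mu_g \circ g$ of $A(\overline{L})$ satisfy $\theta_g \circ \alpha = \alpha \circ \sigma(g)$. After choosing a model of the data over a number field, we may take $\mu_g$ locally constant in $g$, with $\mu_1 = 1$. The $\theta_g$ act on $\bbP(A[\frp])$ through $\sigma$ and on $\bbP(A[\frq])$ through $\sigma_x$.

If $c$ is a complex conjugation, $\theta_c$ is an antiholomorphic endomorphism of $A(\C)$. It therefore has trace $0$ on $H_1(A(\C), \Z) \cong \cO^2$, and so $\sigma_x(c) \neq 1$. By the Weil pairing, $\Delta(\sigma_x(g))$ is $\omega_{k'}(g)$, multiplied by $2$ if $\mu_g$ is not an isomorphism. This factor occurs only when $k' = \F_9$, where it is a square. This proves part 1.

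Since $x \in M^\circ$, we have $\theta_g \theta_h = b(g,h)\theta_{gh}$ for a locally constant $2$-cocycle $b$ with values in the trivial module $F^\times$. Tate's theorem gives $H^2(G_L, \overline{F}^\times) = 0$ for the trivial action. So $b(g,h) = \beta(g)\beta(h)\beta(gh)^{-1}$ with $\beta : G_L \to \overline{F}^\times$ locally constant. For each prime $\ell$ and embedding $j : \overline{F} \to \overline{\Q}_\ell$ we get a two-dimensional representation
\[ r_j(g) = j(\beta(g))^{-1}\theta_g \quad \text{on} \quad V_\ell A \otimes_{F \otimes \Q_\ell,\, j} \overline{\Q}_\ell . \]
On an open subgroup this is the usual action on the Tate module, so $r_j^\vee$ has weight $0$. If $j$ induces $\frp$ (resp.\ $\frq$) on $F$, then $\Proj(\overline{r}_j)$ is $\sigma|_{G_L}$ (resp.\ $\sigma_x$), under the hypotheses of part 2.

Let $g$ be an arithmetic Frobenius element at a place of $L$ outside a suitable finite set and not dividing $\ell$. Then $\theta_g$ acts on $V_\ell A$ as an endomorphism of the reduction of $A$, namely the Frobenius isogeny followed by the reduction of $\mu_g$. Its $F \otimes \Q_\ell$-linear trace is therefore an element $t_g \in F$ independent of $\ell$, and $\operatorname{tr} r_j(g) = j(t_g/\beta(g))$.

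By Theorem \ref{thm_inputs}(3), $r_j^\vee \cong r_\iota(\pi)$ for some $\iota$ and $\pi$, where $j$ induces $\frq$. Choose $j'$ inducing $\frp$, and $\iota'$ with $\iota' j' = \iota j$. Comparing traces of Frobenius gives $r_{j'}^\vee \cong r_{\iota'}(\pi)$, so $\sigma|_{G_L}$ is automorphic.
\end{proof}

To find points $x$ we use the following notion. Let $V$ be a geometrically irreducible $K$-variety. A \emph{real family of degree $n$} on $V$ is a pair of dominant rational maps of irreducible $K$-varieties
\[ U \xleftarrow{\ f\ } W \xrightarrow{\ h\ } V \]
with these properties:
\begin{itemize}
\item $U$ is smooth and $K$-rational, and $f$ has degree $n$.
\item The generic fibre of $h$ is geometrically irreducible.
\item For each real place $v$, there is a non-empty open subset of $U(K_v)$ over which the fibres of $f$ consist of $n$ real points.
\end{itemize}
The existence of such a family depends only on the birational class of $V$.

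For $|k|$ odd, let $\Mod(k)$ be the following statement: \emph{over every totally real field, every representation $\sigma$ of $S$-type with values in $\PGL_2(k)$ and $\Delta \circ \sigma = \omega_k$ is automorphic.}

\begin{proposition}\label{prop_switch}
Suppose that $\sigma$ has non-solvable image and that $\Mod(k')$ holds. Suppose that a geometric component $V$ of $M_\sigma$ is defined over $K$ and has a real family of degree $n \leq 4$. Then $\sigma|_{G_L}$ is automorphic for some totally real extension $L/K$ of degree $n$. If \eqref{eq_star} holds, then $\sigma$ is automorphic.
\end{proposition}
\begin{proof}
After shrinking, we may assume that $V \subset M^\circ_\sigma$, that $U$ is open in an affine space, that $f$ is finite \'etale and that $h$ is a morphism. Let $V'$ be a geometric component of the preimage of $V$ in $M'_\sigma$, defined over a finite extension $K_1$ of $K(\zeta_q)$. By strong approximation for $\SL_2$, the map $V' \to V_{K_1}$ is a $\PSL_2(k')$-torsor. Its pullback $W' \to W_{K_1}$ is irreducible, by the condition on $h$.

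Apply Hilbert's irreducibility theorem, with approximation at the real places (see \cite{Eke}), to the composite $W' \to W_{K_1} \to W \to U$. It gives $u \in U(K)$ which lies in the given open subset of each $U(K_v)$ and has connected fibre in $W'$. Then $f^{-1}(u)$ is the spectrum of a totally real field $L$ of degree $n$ over $K$, and its image $x \in V(L)$ satisfies $\sigma_x(G_{LK_1}) = \PSL_2(k')$.

Since $L/K$ is solvable, $\sigma|_{G_L}$ is absolutely irreducible. By Lemma \ref{lem_system}(1) and $\Mod(k')$, $\sigma_x$ is automorphic. By Lemma \ref{lem_system}(2), so is $\sigma|_{G_L}$. The last assertion is Corollary \ref{cor_descent}.
\end{proof}

\section{Modularity in the classical cases}\label{sec_classical}

The constructions in this section are known. We include the arguments for odd $p$ because the modularity theorems of \cite{SBT, Man, Ell} carry local hypotheses that we do not want.

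\begin{theorem}\label{thm_classical}
$\Mod(k)$ holds for $|k| \in \{3,5,7,9\}$.
\end{theorem}
\begin{proof}
Theorem \ref{thm_inputs}(1) gives $\Mod(\F_3)$, and in the other cases lets us assume that $\sigma$ has non-solvable image. Condition \eqref{eq_star} holds: if $k = \F_5$ and $[K(\zeta_5):K] < 4$, then $\Delta \circ \sigma = \omega_k$ is trivial. We take the first three rows of the table in order. By Proposition \ref{prop_switch}, it suffices in each case to find a real family of degree at most $4$ on a component $V$ of $M_\sigma$.

\emph{The cases $k = \F_5$ and $\F_7$.} The compactification $\overline{V}$ is a form of the modular curve of level $p$. For $p = 5$ it has genus $0$, so is a conic in $\bbP^2_K$. For $p = 7$ it is a form of the Klein quartic, so is canonically a quartic in $\bbP^2_K$; the cusps are its $24$ flexes, all of them ordinary \cite{Elk}. Let $U$ be the dual plane and $W \subset U \times \overline{V}$ the incidence variety, a $\bbP^1$-bundle over $\overline{V}$. For each real place $v$ we need a real line meeting $\overline{V}$ transversally in real points only.

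Complex conjugation acts on the $p$-torsion of $A_{iy} = \C/(\Z iy + \Z)$ by $\operatorname{diag}(-1,1)$. This is conjugate to $\sigma(c_v)$, because $\Delta \circ \sigma = \omega_k$. So a suitable frame makes $A_{iy}$ a real point of $M_\sigma$. Rescaling one eigenvector changes the Weil pairing at will, so we can place this point on $V$. Letting $y \to \infty$ gives a real cusp of $\overline{V}$. For $p = 5$, take any real secant. For $p = 7$, turn the tangent at this flex slightly about the flex, in the direction that splits the triple intersection into three real points. The fourth intersection point is then also real, and distinct from them.

\emph{The case $k = \F_9$.} Here $\omega_k$ is trivial, so the components of $X(3)$ are defined over $\Q$ and $\sigma$ takes values in $\PSL_2(\F_9)$. We use a theorem of Hirzebruch and van der Geer (\cite[VIII.2.5--2.6]{vdG}, recalled in \cite[\S2]{Ell}). For a suitable identification $\PSL_2(\F_9) = A_6$, the holomorphic $2$-forms on a smooth projective model of $\Gamma(3) \backslash \frH^2$ form the standard $5$-dimensional representation, and they give an equivariant birational map onto the surface
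\[ \Sigma : \quad \sum x_i = \sum x_i^2 = \sum x_i^4 = 0 \quad \text{in } \bbP^5 . \]
The space of $2$-forms and its $A_6$-action are defined over $\Q$, so by Schur's lemma this map is too. Thus $V$ is birational to the twist $\Sigma_\sigma$, the intersection of a smooth quadric $Q \subset \bbP^4_K$ with a quartic.

At a real place $v$, $\sigma(c_v)$ is a double transposition. We may therefore index the coordinates by $\{\infty\} \cup \Z/5\Z$ so that the real structure is given by $\overline{x}_\infty = x_\infty$ and $\overline{x}_m = x_{-m}$. In particular $Q$ has signature $(3,2)$ at every real place. By weak approximation it has a diagonal equation with three totally positive and two totally negative coefficients. It thus splits over a totally real multiquadratic extension, and by Corollary \ref{cor_descent} we may replace $K$ by that extension.

The variety $U$ of lines on $Q$ is now $\bbP^3_K$. The incidence variety $W \subset U \times \Sigma_\sigma$ is a smooth conic bundle over $\Sigma_\sigma$ and has degree $4$ over $U$. Finally, with $\zeta = e^{2\pi i/5}$, consider the real line
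\[ x_\infty = -5t, \qquad x_m = s\zeta^m + t(1 + \zeta^{2m} - 3\zeta^{3m}). \]
On it $\sum x_i = \sum x_i^2 = 0$ and $\sum x_i^4 = 20t(s^3 - 9s^2t - 24st^2 + 36t^3)$. The cubic factor alternates in sign at $s/t = -4, 0, 2, 12$. So this line, and every nearby real line on $Q$, meets $\Sigma_\sigma$ in four distinct real points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, cases 1, 3 and 4]
By Theorem \ref{thm_inputs}(1) we may assume that the image is non-solvable, which excludes $|k| = 2, 3$. In cases 3 and 4 the character $(\Delta \circ \sigma)\omega_k$ is totally even, so it cuts out a totally real extension of degree at most $2$. Apply Theorem \ref{thm_classical} over that extension, and then Corollary \ref{cor_descent}.

For $k = \F_4$ we identify $\PGL_2(\F_4)$ with $\SL_2(\F_4)$ and use, as \cite{AKT21} does, the following result \cite[Theorem 3.4]{SBT}. There is a principally polarised abelian surface $A/K$ with real multiplication by $\Z[\frac{1+\sqrt5}{2}]$ such that $A[2] \cong \sigma$ and the image of $G_K$ on $A[\sqrt5]$ contains $\SL_2(\F_5)$. By $\Mod(\F_5)$ and Theorem \ref{thm_inputs}(3), $A$ is modular. Hence $\sigma$ is automorphic.
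\end{proof}

\section{Modularity of mod $5$ representations}\label{sec_mod_5}

The following theorem contains case 2 of Theorem \ref{thm_main}.

\begin{theorem}\label{thm_mod_5}
Let $K$ be totally real and let $\sigma : G_K \to \PGL_2(\F_5)$ be of $S$-type. Then $\sigma$ becomes automorphic over a totally real extension of degree at most $2$. If $[K(\zeta_5):K] = 4$, then $\sigma$ is automorphic.
\end{theorem}

Let $F = \Q(\sqrt5)$, $\Gamma = \Gamma(\sqrt5) \subset \SL_2(\cO)$ and $X = \Gamma \backslash \frH^2$. A star denotes the normal projective compactification by finitely many cusps. We quote two classical results.

\begin{theorem}\label{thm_surfaces}
\leavevmode
\begin{enumerate}
\item \textup{(Hirzebruch \cite{Hir}.)} The group $\Gamma$ acts freely on $\frH^2$. The quotient of $X^*$ by the involution $\tau(z_1,z_2) = (z_2,z_1)$ is $\bbP^2_\C$. The branch locus of $X^* \to \bbP^2_\C$ is Klein's icosahedral curve $B$, a reduced curve of degree $10$.
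\item \textup{(Enriques, Swinnerton-Dyer; see \cite{SD, Sko}.)} A smooth del Pezzo surface of degree $5$ over a field $K$ is $K$-rational.
\end{enumerate}
\end{theorem}

The involution $\tau$ has a modular meaning: it composes the action of $\cO$ on $A$ with the non-trivial automorphism of $\cO$. That automorphism is trivial modulo $\sqrt5$, so the operation makes sense on triples $(A,C,\alpha)$. It defines an involution of $Z$ over $\Q$, again written $\tau$, which commutes with $\PGL_2(\F_5)$. In the uniformisation \eqref{eq_Z} it is $(z_1,z_2) \mapsto (z_2,z_1)$. Indeed, exchanging the coordinates of $\C^2$ gives a conjugate-linear isomorphism $A_{(z_1,z_2)} \to A_{(z_2,z_1)}$ of $\cO$-modules which preserves $C$ and multiplies the frame by $-1$.

\begin{lemma}\label{lem_del_pezzo}
The surface $D = Z_\C^*/\tau$ is a smooth del Pezzo surface of degree $5$.
\end{lemma}
\begin{proof}
Forgetting $C$ gives a map $Z_\C \to X$ of degree $|\bbP^1(\F_4)| = 5$. It is \'etale, as $\Gamma$ acts freely. It induces a finite map $\varphi : D \to X^*/\tau = \bbP^2$ of degree $5$.

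\emph{$D$ is smooth.} The surface $Z_\C$ is smooth. At a fixed point, the differential of $\tau$ exchanges the two coordinate directions, so it is a reflection and the quotient is smooth there. The stabiliser of the cusp $\infty$ in $\Gamma$ is upper triangular, so lies in $\Gamma_0(2)$. Hence $Z_\C^* \to X^*$ is a $\tau$-equivariant local isomorphism at $\infty$. It follows that $\varphi$ is a local isomorphism at $\infty$, and $D$ is smooth there. Finally, $\Gamma_0(2)$ has only the two cusps $0$ and $\infty$, and $w$ exchanges them. So $\PGL_2(\F_5)$, which acts on $D$, is transitive on the cusps, and $D$ is smooth at all of them.

\emph{The fibres of $\varphi$.} Let $y \in \bbP^2$ be the image of $x = (A,\alpha) \in X$. If $y \notin B$, then $\tau x \neq x$ and $y$ has five preimages. If $y \in B$, then $\tau x = x$, and $\varphi^{-1}(y)$ is the set of $\tau$-orbits on the five lines $C \subset A[2]$. Here $\tau$ acts through an automorphism of $A$ that conjugates the action of $\cO$, hence through a Frobenius-semilinear automorphism of $A[2] \cong \F_4^2$. This is an odd permutation of $\bbP^1(\F_4)$, since $\PGL_2(\F_4) = A_5$ and Frobenius is a transposition. An odd involution of five points is a transposition. So $y$ has four preimages.

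\emph{The canonical class.} Let $H \subset D$ be the preimage of a general line. It is ample with $H^2 = 5$, and is smooth and connected by Bertini's theorem. The line meets $B$ in ten points, so $H$ has Euler characteristic $5 \cdot 2 - 10 = 0$. Thus $H$ has genus $1$, and by adjunction the divisor $\cK + H$ is trivial on $H$, where $\cK$ is a canonical divisor of $D$.

A holomorphic $1$-form on $D$ pulls back to $f_1\,dz_1 + f_2\,dz_2$, where $f_1$ and $f_2$ are Hilbert modular forms of weights $(2,0)$ and $(0,2)$. Such forms vanish \cite[Ch.~I, \S4]{Fre}. Hence $H^1(D, \cO_D) = 0$, and dually $H^1(D,\cK) = 0$. The restriction map $H^0(D, \cK + H) \to H^0(H, \cO_H)$ is therefore onto, so $\cK + H$ is linearly equivalent to an effective divisor disjoint from $H$. As $H$ is ample, that divisor is zero. So $-\cK \sim H$ is ample, with self-intersection $5$.
\end{proof}

\begin{lemma}\label{lem_real}
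If $\sigma : G_K \to \PGL_2(\F_5)$ is totally odd, then $Z_\sigma(K_v) \neq \emptyset$ for every real place $v$.
\end{lemma}
\begin{proof}
Let $A = A_z$ with $z = (\sqrt{-2}, \sqrt{-2})$. Let $\nu$ be multiplication by $\sqrt{-2}$ on $A$, and let $C = \ker \nu$. Then $C$ is an $\F_4$-line and $\nu(A[2]) = C$, so $\nu$ is an admissible self-isogeny of $(A,C)$. Complex conjugation $c$ on $\C^2$ defines a real structure on $(A,C)$.

The maps $c$ and $\nu c$ act on $\cO z + \cO$ with trace $0$ and with determinants $-1$ and $-2$. In $\F_5$ the first is a square and the second is not. So on $\bbP(A[\sqrt5])$ they represent both classes of involutions, and in a suitable frame $\alpha$ one of them acts as $\sigma(c_v)$. Then $(A,C,\alpha) \in Z_\sigma(K_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mod_5}]
By Theorem \ref{thm_inputs}(1) we may assume that $\sigma$ has non-solvable image. Since $\tau$ commutes with $\PGL_2(\F_5)$, it acts on $Z_\sigma$ over $K$. Put $U = Z_\sigma/\tau$.

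The surface $U_\C$ is the complement of finitely many points in $D$, so it has the same anticanonical sections as $D$. By Lemma \ref{lem_del_pezzo}, the anticanonical map of $U$ embeds it as an open subset of a smooth quintic del Pezzo surface in $\bbP^5_K$. By Theorem \ref{thm_surfaces}(2), $U$ is $K$-rational.

Let $v$ be a real place. As $Z_\sigma$ is smooth, Lemma \ref{lem_real} shows that $Z_\sigma(K_v)$ is Zariski dense, so it contains a point not fixed by $\tau$. All points of $U(K_v)$ near its image have two real preimages. Therefore
\[ U \longleftarrow Z_\sigma \xrightarrow{\ \mathrm{id}\ } Z_\sigma \]
is a real family of degree $2$. Since $\Mod(\F_9)$ holds by Theorem \ref{thm_classical}, both assertions follow from Proposition \ref{prop_switch}.
\end{proof}

\end{document}
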